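\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\contig}{\triangleleft}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Exact Detection Thresholds\\ for Spiked Random Matrices and Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic problem about spiked random matrices is to find the signal strength below which no test can reliably detect the spike. Perry, Wein, Bandeira and Moitra (2016) bounded this threshold for Wigner, Wishart and synchronization models, and compared it with the threshold of principal component analysis (PCA). For general priors, the exact threshold has been known only for Gaussian Wigner matrices with bounded spike entries. We determine it in all three families, allowing any i.i.d.\ prior with a finite fourth moment.
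\begin{itemize}
\item For Wigner matrices we allow an arbitrary noise law. The spiked model is contiguous to the unspiked one if and only if the noise has finite second-order Fisher information and $\lambda\sqrt F$ is below an explicit constant of the prior, where $F$ is the usual Fisher information.
\item For Wishart matrices we find the threshold for both positive and negative spikes. For positive spikes the log-likelihood ratio is asymptotically normal on the whole undetectable side, as conjectured by El Alaoui and Jordan.
\item For synchronization we find the threshold over every compact group. In the truth-or-Haar model it equals the spectral threshold exactly when the group has at most four elements.
\end{itemize}
The lower bounds come from a second moment argument that conditions on the posterior distribution of the spike.
\end{abstract}

\section{Introduction}

PCA finds a direction planted in a noisy matrix once the signal passes a sharp spectral threshold \citep{BBP}. A test that knows the law of the signal or of the noise may succeed earlier. \citet{PWBM16} asked how much earlier, in three families of models. Let $X_1,\dots,X_n$ be i.i.d.\ from a prior $\pi$, and put $x=X/\sqrt n$.
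\begin{itemize}
\item Spiked Wigner: the data are $Y_{ij}=\lambda X_iX_j/\sqrt n+W_{ij}$ for $i<j$, with i.i.d.\ noise $W_{ij}$.
\item Spiked Wishart: the data are $N$ samples from $\cN(0,I+\beta xx^\top)$, where $\beta>-1$ and $n/N\to\gamma\in(0,\infty)$.
\item Synchronization: the data are noisy measurements of $g_ug_v^{-1}$, where $g_1,\dots,g_n$ are uniform in a compact group.
\end{itemize}
Throughout, $\pi$ has mean $0$, variance $1$ and finite fourth moment $m_4$. The \emph{detection} problem is to tell the spiked law $P$ from the pure-noise law $Q$ with error probability $o(1)$.

The lower bounds of \citet{PWBM16,PWBM18} use the second moment of the likelihood ratio. They reach the spectral threshold for priors such as the Rademacher prior in the Wigner model, but in general they leave a gap. \citet{EKJ} closed the gap for Gaussian Wigner matrices when $\pi$ has bounded support. With $Z$ standard normal and $D$ the Kullback--Leibler divergence, their threshold is
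\begin{equation}\label{eq:lambdac}
\lambda_c(\pi)=\inf_{r>0}\frac{r}{2\sqrt{\psi_\pi(r)}},\qquad \psi_\pi(r)=D\big(\sqrt r\,X_1+Z\,\big\|\,Z\big).
\end{equation}
For smooth non-Gaussian noise, the limiting law of the likelihood ratio was found by \citet{CLL} for the Rademacher prior, and by \citet{CHL} under a second moment condition on the prior. For rectangular matrices, \citet{EJ}, \citet{BM} and \citet{CL} obtained it in regions given by sub-Gaussian or second moment conditions. \citet{EJ} conjectured that the true region is the one where the replica-symmetric free energy vanishes. For synchronization, \citet{YWF} computed the mutual information, which does not by itself settle detection.

We close the gap in each model.
\begin{itemize}
\item In the Wigner model the threshold is $\lambda_c(\pi)/\sqrt F$ if the noise density satisfies $\int (p'')^2/p<\infty$. For every other noise law it is zero (Theorem~\ref{thm:wigner}). We also find the optimal error below the threshold, and show that contiguity fails at the threshold.
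\item In the Wishart model we give the threshold for every $\beta>-1$, and prove the conjecture of El Alaoui and Jordan (Theorem~\ref{thm:wishart}). For negative spikes this requires a new free energy formula.
\item For synchronization we give the threshold for every compact group and every list of frequencies (Theorem~\ref{thm:synch}). We then evaluate it in the cases that Perry et al.\ left as conjectures: $\Z/L$ with one frequency, $U(1)$ with two frequencies, and large finite groups (Theorem~\ref{thm:pca}).
\end{itemize}
We do not treat the critical point itself in the last two families, or the limiting law of the likelihood ratio for negative spikes and synchronization.

\subsubsection*{Further related work}
We take as input the free energy formulas of \citet{LM}, \citet{Miolane}, \citet{GLM} and \citet{YWF}, and state each where it is used. These give $D(P\|Q)$ up to $o(n)$, whereas contiguity concerns terms of order one. The idea of passing from non-recovery to contiguity by truncating on posterior overlaps is due to \citet{CEJKK} and \citet{MSS24}, for sparse random graphs. Lemma~\ref{lem:posterior} is a short abstract form of it. Proposition~\ref{prop:pairwise} extends the channel universality of \citet{KXZ}. Our use of cycle counts follows \citet{Janson}, \citet{Banerjee} and \citet{BM}. The inequalities needed for groups of order three and four were proved, in the fully symmetric case and with computer assistance, by \citet{Sly} and \citet{MSS23}. We prove them by hand, including the non-symmetric cases.

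\subsubsection*{Outline}
Section~\ref{sec:tools} develops the general tools. Sections~\ref{sec:wigner}, \ref{sec:wishart} and~\ref{sec:synch} apply them to the three families. The appendices contain a cycle computation and the evaluation of the synchronization thresholds.

\section{Contiguity and the posterior second moment}\label{sec:tools}

We suppress the index $n$. We write $P\contig Q$ ($P$ is \emph{contiguous} to $Q$) if $Q(A_n)\to0$ implies $P(A_n)\to0$, and $P\perp Q$ if the total variation distance tends to $1$. The first relation rules out detection, and the second says that detection is possible. Both are preserved when $P$ changes by $o(1)$ in total variation.

Suppose that a hidden variable $\xi$ is drawn from a prior, and that given $\xi$ the data $Y$ have density $\Lambda_\xi$ with respect to $Q$. Put
\[
\Lambda=\E_\xi\Lambda_\xi,\qquad K(\xi,\xi')=\E_Q[\Lambda_\xi\Lambda_{\xi'}].
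\]
A \emph{posterior sample} is a conditionally independent copy $\xi'$ of $\xi$ given $Y$. Its marginal law is the prior. The usual method bounds $\E K(\xi,\xi')$ for independent draws from the prior. The next lemma lets us discard all pairs that the posterior does not produce.

\begin{lemma}\label{lem:posterior}
Let $\Omega$ be a set of pairs such that $(\xi,\xi')\in\Omega$ with probability $1-o(1)$ when $\xi'$ is a posterior sample. Suppose that $\limsup\E[K\one_\Omega]\le M<\infty$ for independent draws from the prior. Then there is $0\le\tilde\Lambda\le\Lambda$ with $\E_Q\tilde\Lambda\to1$ and $\limsup\E_Q\tilde\Lambda^2\le M$. In particular $P\contig Q$.
\end{lemma}
\begin{proof}
Let $A(\xi,Y)=\E_{\xi'}[\one_\Omega(\xi,\xi')\Lambda_{\xi'}(Y)]$, with $\xi'$ drawn from the prior. Then $A/\Lambda$ is the posterior probability of $\Omega$, so it tends to $1$ in probability under $P$. Choose $\eps_n\to0$ so that the event $E=\{\Lambda\le(1+\eps_n)A\}$ has probability $1-o(1)$, and put $\tilde\Lambda=\E_\xi[\Lambda_\xi\one_E]$. Then $\E_Q\tilde\Lambda=P(E)\to1$, and
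\[
\E_Q\tilde\Lambda^2\le\E_Q[\tilde\Lambda\Lambda]=\E_P[\Lambda\one_E]\le(1+\eps_n)\E_PA=(1+\eps_n)\E[K\one_\Omega].
\]
By Cauchy--Schwarz, $P(A_n)\le\sqrt{MQ(A_n)}+o(1)$ for any events $A_n$.
\end{proof}

\begin{lemma}\label{lem:match}
Suppose that Lemma~\ref{lem:posterior} applies with $M=e^{\sigma^2}$. Suppose that, for values of $\tau$ arbitrarily close to $\sigma$, there is a statistic $T$ converging in law to $\cN(0,1)$ under $Q$ and to $\cN(\tau,1)$ under $P$. Then $P$ and $Q$ are mutually contiguous, and
\begin{equation}\label{eq:clt}
\log\Lambda\Rightarrow\cN(-\sigma^2/2,\sigma^2)\ \text{ under }Q,\qquad \log\Lambda\Rightarrow\cN(\sigma^2/2,\sigma^2)\ \text{ under }P.
\end{equation}
\end{lemma}
\begin{proof}
Let $V=\min(B,e^{\tau T-\tau^2/2})$. Since $\E_Q|\Lambda-\tilde\Lambda|\to0$,
\[
\E_Q(\tilde\Lambda-V)^2=\E_Q\tilde\Lambda^2-2\E_PV+\E_QV^2+o(1).
\]
As $n\to\infty$ and then $B\to\infty$, the upper limit is at most $e^{\sigma^2}-e^{\tau^2}$. Letting $\tau\to\sigma$ gives the limit under $Q$. Le Cam's first and third lemmas give the rest.
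\end{proof}
Under \eqref{eq:clt}, the smallest possible sum of the two error probabilities tends to $\Pr[|Z|>\sigma/2]$.

\subsection{The scalar channel and small overlaps}

We use two standard facts about Gaussian noise. If $Y=\sqrt r\,V+Z$, then $\frac{d}{dr}D(Y\|Z)=\frac12\E|\E[V|Y]|^2$ \citep{GSV}. Also, by maximality of Gaussian entropy, a law with second moment matrix $\Sigma$ has divergence at least $\frac12(\tr(\Sigma-I)-\log\det\Sigma)$ from $\cN(0,I)$.

\begin{lemma}\label{lem:psi}
The function $\psi_\pi$ is convex, $\frac12(r-\log(1+r))\le\psi_\pi(r)\le r/2$, and $\psi_\pi(r)=r^2/4+o(r^2)$ as $r\to0$. Hence $0<\lambda_c(\pi)\le1$, and the infimum in \eqref{eq:lambdac} is attained if $\lambda_c(\pi)<1$.
\end{lemma}
\begin{proof}
Convexity and the two bounds follow from these facts. For the expansion, split the prior according to the event $A=\{rX_1^2\le1\}$ and use convexity of $D$. The complement contributes at most $\frac r2\E[X_1^2;A^c]=o(r^2)$. Let $1+h$ be the likelihood ratio given $A$, and let $\zeta$ be the product of two independent draws from $\pi$ conditioned on $A$. Then $|r\zeta|\le1$ and $\E\zeta=O(r^3)$, so $\E h^2=\E e^{r\zeta}-1=r^2/2+o(r^2)$. Hypercontractivity gives $\|h\|_4^2\le\E e^{3r\zeta}-1=O(r^2)$. The divergence given $A$ is at most $\E h^2/2+\E|h|^3=r^2/4+o(r^2)$.
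\end{proof}

\begin{remark}
Four moments are close to necessary. Suppose $\Pr[|X_1|>t]\ge t^{-p}$ for some $p<4$ and arbitrarily large $t$, and take $r=t^{\eps-2}$. The event $\{|Y|>t^{\eps/2}/2\}$ shows that $\psi_\pi(r)\ge t^{-p}\gg r^2$ for small $\eps$, so \eqref{eq:lambdac} vanishes.
\end{remark}

Let $X,X'$ be independent draws from $\pi^{\otimes n}$. Let $\mathcal T$ be the event that $\sum X_i^4$ and $\sum X_i'^4$ are both at most $2m_4n$. Put $S=\sum X_iX_i'$ and $U=\sum X_iX_i'^2$.

\begin{lemma}\label{lem:local}
(a) For each $\omega<1$ there is $\delta>0$ with $\E[e^{\omega S^2/2n};\mathcal T,\,|S|\le\delta n]=O(1)$.
(b) For each $c>0$, $\E[e^{cU^2/n^{3/2}};\mathcal T]=O(1)$.
\end{lemma}
\begin{proof}
(a) The function $g(z)=e^{z-\eps z^2}$ has bounded second derivative. Hence $\E g(tX_1X_1')=1+(1-2\eps)t^2/2+o(t^2)$, which is at most $e^{t^2/2}$ for $|t|\le\delta(\eps)$. On $\mathcal T$ we have $\sum(X_iX_i')^2\le2m_4n$. So $\E[e^{tS};\mathcal T]\le e^{vnt^2/2}$ for such $t$, where $v=1+4\eps m_4$. This gives $\Pr[|S|\ge s,\mathcal T]\le2e^{-s^2/2vn}$ for $s\le\delta n$. Take $v\omega<1$ and integrate.

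(b) We have $e^{z-|z|^{4/3}}\le1+z+Cz^2$ for all $z$, and $\sum|X_iX_i'^2|^{4/3}\le2m_4n$ on $\mathcal T$. Thus $\E[e^{tU};\mathcal T]\le\exp(Cn|t|^{4/3}+Cnt^2)$ for all $t$. Put $t=\sqrt{2c}\,n^{-3/4}Z$ and average over $Z$.
\end{proof}

\subsection{Pairwise models}

\begin{definition}
A \emph{pairwise model} has $O(n)$ independent labels $\xi_i$. Each pair $e=\{i,j\}$ carries a signal $s_e\in\R^d$, determined by $\xi_i$ and $\xi_j$. We require $|s_e|\le w_iw_j/\sqrt n$, where $w_i$ is a function of $\xi_i$ and $\E w_i^4\le C$. Given the labels, the observations $Y_e$ are independent, with densities $\ell_{s_e}$ relative to a law $\mu$. Under $Q$ they are i.i.d.\ from $\mu$. The channel is either \emph{Gaussian}, meaning $Y_e\sim\cN(s_e,I)$, or \emph{bounded}, meaning that
\[
\tfrac12\le\ell_s\le\tfrac32,\qquad \|\ell_s-1-\ip sa\|_{L^2(\mu)}\le C|s|^2,\qquad \|\ell_s-1\|_{L^3(\mu)}\le C|s|
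\]
for some function $a$ with identity covariance under $\mu$. We write $D_n(t)$ for the value of $D(P\|Q)$ with the Gaussian channel and signals $\sqrt t\,s_e$.
\end{definition}

\begin{proposition}\label{prop:pairwise}
In a pairwise model:
\begin{enumerate}
\item[(a)] $\Var_P(\log\Lambda)=O(n)$ and $D(P\|Q)=D_n(1)+O(\sqrt n)$. Hence $P\perp Q$ if $\liminf D_n(1)/n>0$.
\item[(b)] If $D_n(t)=o(n)$ for some $t>1$, then $\sum_e\E\ip{s_e}{s'_e}=o(n)$, where $s'$ comes from a posterior sample.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Variance.} Generate the data from independent blocks, where block $i$ holds $\xi_i$ and the noise on the pairs $\{i,j\}$ with $j<i$. The likelihood ratio $\Lambda^{(i)}$ of the data outside row $i$ does not depend on block $i$. By the Efron--Stein inequality, $\Var(\log\Lambda)\le\sum_i\E\Delta_i^2$ with $\Delta_i=\log(\Lambda/\Lambda^{(i)})$.

Let $H_i=\sum_{e\ni i}\log\ell_{s_e}(Y_e)$. A change of measure gives $\E_Pe^{-\Delta_i}\le1$ and $\E_Pe^{\Delta_i-H_i}\le1$. So the negative part of $\Delta_i$ and the positive part of $\Delta_i-H_i$ have exponential tails. Given the labels, $\log\ell_{s_e}(Y_e)$ has mean and variance $O(|s_e|^2)$. Since $\sum_{e\ni i}|s_e|^2$ is bounded in $L^2$, we get $\E H_i^2=O(1)$ and hence $\E\Delta_i^2=O(1)$.

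\emph{One observation.} Let $s$ have any law, with mean $m$. We claim that for either channel
\begin{equation}\label{eq:oneedge}
\big|D(\E_s\ell_s\cdot\mu\,\|\,\mu)-|m|^2/2\big|\le C\,\E|s|^3.
\end{equation}
For a bounded channel put $h=\E_s\ell_s-1$. The divergence is $\|h\|_2^2/2+O(\|h\|_3^3)$. We have $\|h\|_3\le C\E|s|$ and $\|h-\ip ma\|_2\le C\E|s|^2$, which gives the claim.

For the Gaussian channel the difference equals $D(\zeta+Z\|Z)$, where $\zeta=s-m$. Let $w=\E|\zeta|^3$. If $w>1/2$, this divergence is at most $\E|\zeta|^2/2\le w$. Otherwise split according to $A=\{|\zeta|\le1\}$, which has probability at least $1/2$. The complement contributes at most $w/2$. Given $A$, the divergence is at most the $\chi^2$-divergence. With $\zeta,\zeta'$ drawn independently given $A$, this is
\[
\E e^{\ip\zeta{\zeta'}}-1\le|\E[\zeta|A]|^2+\E[|\zeta|^2|A]^2\le4(w^2+w).
\]

\emph{Exchanging channels.} Replace the channel by the Gaussian one, a single pair $e$ at a time. Apply the chain rule with $Y_e$ last, and use \eqref{eq:oneedge} for the law of $s_e$ given all other data. Each step changes the divergence by $O(\E|s_e|^3)=O(n^{-3/2})$, which proves (a).

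For (b), add independent observations $Y'_e\sim\cN(\sqrt{t-1}\,s_e,I)$. The same exchange shows that $(Y,Y')$ has divergence $D_n(t)+O(\sqrt n)=o(n)$. A law with mean $m$ has divergence at least $|m|^2/2$ from $\cN(0,I)$. So, by the chain rule, the divergence of $(Y,Y')$ is at least $\frac{t-1}2\sum_e\E|\E[s_e|Y]|^2=\frac{t-1}2\sum_e\E\ip{s_e}{s'_e}$.
\end{proof}

\subsection{Signed cycles}

The statistics for Lemma~\ref{lem:match} are cycle counts. Consider the complete graph $K_n$, or $K_{n,N}$ with $n/N\to\gamma$. Let $v_k$ be the limit of $n^{-k}$ times the number of $k$-cycles, where edges count as $2$-cycles.

\begin{lemma}\label{lem:cycles}
Let the edges carry independent pairs $(A_e,B_e)$, with uniformly bounded moments of each order and with variances tending uniformly to $1$. Suppose $\sum_{e=\{i,j\}}(\E A_e-\kappa u_iu_j/\sqrt n)^2=o(n)$. Here the $u_i$ are deterministic, $\max u_i^2=o(n)$, and the average of $u_i^2$ tends to $1$ (on each side, in the bipartite case). Put
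\[
C_2=\frac1n\sum_eB_e,\qquad C_k=n^{-k/2}\sum_{k\text{-cycles }c}\ \prod_{e\in c}A_e\quad(k\ge3).
\]
Then the $C_k-\E C_k$ converge jointly to independent $\cN(0,v_k)$ variables, and $\E C_k\to\kappa^kv_k$ for $k\ge3$.
\end{lemma}
The proof is in Appendix~\ref{app:cycles}. If $\E C_k$ tends to $0$ under $Q$ and to $c_k$ under $P$, then a linear combination of $C_2,\dots,C_m$ gives a statistic $T$ with $\tau^2=\sum_{k\le m}c_k^2/v_k$ (omitting terms with $v_k=0$).

\section{Wigner models}\label{sec:wigner}

We first state the result. We then dispose of irregular noise, reduce regular noise to a bounded channel, and compute the second moment.

\subsection{Main results}

Let $W$ have any law on $\R$, and observe $Y_{ij}=s_{ij}+W_{ij}$ for $i<j$, where $s_{ij}=\lambda X_iX_j/\sqrt n$. As in the non-Gaussian model of \citet{PWBM16}, there is no diagonal. Define the \emph{second-order Fisher information}
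\[
J=\sup_{\varphi\in C_c^\infty}\frac{(\E\varphi''(W))^2}{\E\varphi(W)^2}\in[0,\infty],
\]
with $0/0=0$. We show below that if $J<\infty$, then $W$ has a density $p$, with $J=\int(p'')^2/p$ and $F=\int(p')^2/p<\infty$.

\begin{theorem}\label{thm:wigner}
Let $\lambda>0$. Then $P\contig Q$ if and only if $J<\infty$ and $\lambda\sqrt F<\lambda_c(\pi)$. In that case $P$ and $Q$ are mutually contiguous, and \eqref{eq:clt} holds with
\[
\sigma^2=\frac{\lambda^4J}8+\sum_{k\ge3}\frac{(\lambda^2F)^k}{2k}.
\]
If $J=\infty$ or $\lambda\sqrt F>\lambda_c(\pi)$, then $P\perp Q$.
\end{theorem}

The noise need not be symmetric, have full support, or have any moments. Finite $F$ alone is not enough: Laplace noise has $J=\infty$, so every spike is detectable. The pre-transformed PCA of \citet{PWBM16} succeeds for $\lambda\sqrt F>1$ under their assumptions, so it attains the threshold exactly when $\lambda_c(\pi)=1$. The variance agrees with that of \citet{CLL} in their setting.

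Observing a diagonal with Gaussian noise does not change when contiguity holds. Given $X$, the diagonal is a Gaussian vector shifted by a vector of squared length $O(\sum X_i^4/n)$, which is bounded with high probability.

\subsection{Irregular noise}

Suppose $J=\infty$. For $\varphi\in C_c^\infty$, let $T=\frac1n\sum_{i<j}(\varphi(Y_{ij})-\E\varphi(W))$. In probability,
\[
\frac1n\sum s_{ij}\to0,\qquad \frac1n\sum s_{ij}^2\to\frac{\lambda^2}2,\qquad \frac1n\sum|s_{ij}|^3\to0.
\]
By Taylor's theorem, $\E_P[T|X]\to\lambda^2\E\varphi''(W)/4$, while $\E_QT=0$. Both $\Var_P(T|X)$ and $\Var_QT$ are at most $\E\varphi(W)^2/2+o(1)$. By Chebyshev's inequality, thresholding $T$ has error at most $C\,\E\varphi(W)^2/(\lambda^2\E\varphi''(W))^2+o(1)$. This can be made arbitrarily small, so $P\perp Q$.

\subsection{Reduction to a bounded channel}

From now on $J<\infty$. In this subsection, expectations and norms refer to the law of $W$ unless stated otherwise.

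\begin{lemma}\label{lem:surrogate}
The noise has a density $p$, with $a=-p'/p\in L^4$ and $b=p''/2p\in L^2$. We have $\E a^2=F$ and $\E b^2=J/4$. For small $|s|$ there are functions $\ell_s=1+sa+s^2(b+e_s)$ with values in $[\frac12,\frac32]$ such that, as $s\to0$,
\[
\E\ell_s=1,\quad \E[ae_s]=0,\quad \|e_s\|_2\to0,\quad \|\ell_s-1\|_3=O(|s|),\quad \int\big(\sqrt{\ell_sp}-\sqrt{p(\cdot-s)}\big)^2dy=o(s^4).
\]
\end{lemma}
\begin{proof}
By the Riesz representation theorem, $\E\varphi''=2\E[b\varphi]$ for some $b$ with $4\E b^2=J$. So the law has a density $p$ with $p''=2bp\in L^1(dy)$. Then $p'$ is continuous and vanishes at infinity, $\int(p')^2=-\int pp''<\infty$, and $\E a=\E b=0$. As in \citet{LV}, we integrate by parts:
\[
\int\frac{(p')^4}{(p+\eps)^3}=\frac32\int\frac{(p')^2p''}{(p+\eps)^2}\le\frac32\Big(J\int\frac{(p')^4}{(p+\eps)^3}\Big)^{1/2}.
\]
Hence $\E a^4\le9J/4$. Differentiating $\sqrt{p+\eps}$ and letting $\eps\to0$ shows that $u=\sqrt p$ has weak derivatives $u'=-ua/2$ and $u''=u(b-a^2/4)$ in $L^2(dy)$. Therefore
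\begin{equation}\label{eq:dqm}
u(\cdot-s)=u\cdot\big(1+sa/2+s^2(b/2-a^2/8)\big)+o(s^2)\quad\text{in }L^2(dy).
\end{equation}

Let $h=|a|+|b|^{1/2}\in L^4$ and $c_s=(sa+s^2b)\one\{|s|h\le1/4\}$. Then $|c_s|\le\min(|s|h,1/4)$. Where the indicator vanishes, $|sa+s^2b|\le5s^2h^2$. So $\|c_s-sa-s^2b\|_2=o(s^2)$.

Fix a bounded $a_0$ with $\E a_0=0$ and $\E[aa_0]=1$. Put $\ell_s=1+c_s+\alpha_s+\alpha_s'a_0$, choosing the constants $\alpha_s,\alpha'_s=o(s^2)$ so that $\E\ell_s=1$ and $\E[ae_s]=0$. Finally, $\sqrt{1+z}=1+z/2-z^2/8+O(|z|^3)$. Dominated convergence shows that $u\sqrt{\ell_s}$ also has the expansion \eqref{eq:dqm}.
\end{proof}

Set $\ell_s=1$ for all other $s$, and draw $Y_{ij}$ from $\ell_{s_{ij}}p$ in place of $p(\cdot-s_{ij})$. A finite fourth moment gives $\max|s_{ij}|\to0$ and $\sum s_{ij}^4=O(1)$ in probability. Squared Hellinger distance is subadditive over products, so $P$ changes by $o(1)$ in total variation. We may therefore work with the new model. It is a pairwise model with a bounded channel and signals $\sqrt F\,s_{ij}$.

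Put $\omega=\lambda^2F$. \citet{LM} prove, for every prior of finite variance, that
\begin{equation}\label{eq:LM}
\frac1nD_n(t)\to\sup_{r\ge0}\Big\{\psi_\pi(r)-\frac{r^2}{4t\omega}\Big\}.
\end{equation}
The limit is positive exactly when $t\omega>\lambda_c^2$. By Proposition~\ref{prop:pairwise}(a), $P\perp Q$ if $\omega>\lambda_c^2$.

\subsection{Second moment computation}

Suppose $\omega<\lambda_c^2$, so that $\omega<1$. Since $F\sum_{i<j}s_{ij}s'_{ij}=\frac\omega{2n}(S^2-\sum X_i^2X_i'^2)$, Proposition~\ref{prop:pairwise}(b) gives $\E S^2=o(n^2)$ for a posterior sample. Choose $\eps_n\to0$ slowly, and let
\[
\Omega=\mathcal T\cap\{|S|\le\delta n\}\cap\{\max_i(|X_i|,|X_i'|)\le\eps_nn^{1/4}\}.
\]
For any $\delta>0$, a posterior pair lies in $\Omega$ with probability $1-o(1)$. On $\Omega$, Lemma~\ref{lem:surrogate} gives $K=\prod_{i<j}(1+z_{ij})$, where uniformly (dropping indices)
\[
z=Fss'+\E[ab]\,(ss'^2+s^2s')+(J/4+o(1))\,s^2s'^2.
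\]
Let $U'=\sum X_i^2X_i'$. On $\Omega$ we have
\[
\sum_{i<j}(ss'^2+s^2s')=\frac{\lambda^3(U^2+U'^2)}{2n^{3/2}}+o(1),\qquad \sum_{i<j}s^2s'^2=O(1).
\]
Hence $K\one_\Omega\le C\exp\big(\omega S^2/2n+C(U^2+U'^2)/n^{3/2}\big)$. By Lemma~\ref{lem:local} and H\"older's inequality, $K\one_\Omega$ is bounded in $L^{1+\eps}$ if $\delta$ and $\eps$ are small.

For independent draws from the prior, $S/\sqrt n\Rightarrow Z$. In probability, $U/n^{3/4}\to0$, $U'/n^{3/4}\to0$, $\sum s^2s'^2\to\lambda^4/2$ and $\sum z^2\to\omega^2/2$. Thus
\[
\E[K\one_\Omega]\to\E\exp\Big(\frac\omega2(Z^2-1)+\frac{\lambda^4J}8-\frac{\omega^2}4\Big)=e^{\sigma^2},
\]
and Lemma~\ref{lem:posterior} gives $P\contig Q$.

For the limiting law, choose bounded functions $A,B$ of mean $0$ and variance $1$ that are close in $L^2$ to $a/\sqrt F$ and $2b/\sqrt J$. Apply Lemma~\ref{lem:cycles} to $A(Y_e)$ and $B(Y_e)$, conditionally on $X$. We have $\E[A\ell_s]=s\E[Aa]+O(s^2)$, so $\kappa=\lambda\E[Aa]$ under $P$. Also $\E_P[C_2|X]\to\lambda^2\E[Bb]/2$. Since $v_2=1/2$ and $v_k=1/2k$ for $k\ge3$, we obtain statistics with
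\begin{equation}\label{eq:tau}
\tau^2=\frac{\lambda^4\E[Bb]^2}2+\sum_{k=3}^m\frac{\kappa^{2k}}{2k}.
\end{equation}
This can be made arbitrarily close to $\sigma^2$, so Lemma~\ref{lem:match} applies.

\subsection{The critical point}

It remains to show that contiguity fails when $\omega=\lambda_c^2$. If $\omega=1$, then \eqref{eq:tau} can be made arbitrarily large, so $P\perp Q$.

Suppose $\omega<1$. By Lemma~\ref{lem:psi} there is $r>0$ with $\psi_\pi(r)=r^2/4\omega$. We use the interpolation of \citet{KXZ}. For $0\le y\le1$, observe the Gaussian model with $t\omega$ replaced by $yt\omega$, together with $\sqrt{(1-y)r}\,X_i+Z_i$ for each $i$. For a posterior sample in this model, the derivative of the divergence in $y$ is at least
\[
\E\Big[\frac{t\omega S^2}{4n}-\frac{rS}2\Big]-\frac{t\omega m_4}4\ge-\frac{nr^2}{4t\omega}-O(1).
\]
Hence $D_n(t)\ge n(\psi_\pi(r)-r^2/4t\omega)-O(1)$.

Let $P'$ be the model at $\lambda(1+\theta/\sqrt n)$. By Proposition~\ref{prop:pairwise}(a), the log-likelihood ratio of its bounded version has mean at least $(c\theta-C)\sqrt n$ and variance at most $Cn$, where $c,C>0$ do not depend on $\theta$. For large fixed $\theta$, it exceeds $\sqrt n$ with $P'$-probability at least $1/2$ and with $Q$-probability $o(1)$. So $P'$ is not contiguous to $Q$.

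Given $X$, the original models $P'$ and $P$ differ by shifts $\theta\lambda X_iX_j/n$. With high probability these are uniformly $o(1)$ and have bounded sum of squares. Such shifts of a density with finite Fisher information give contiguous laws \citep[Chapter VI]{HS}. Thus $P'\contig P$, and so $P$ is not contiguous to $Q$. This completes the proof of Theorem~\ref{thm:wigner}.

\section{Spiked Wishart models}\label{sec:wishart}

After stating the result, we show that a sublinear divergence forces small posterior overlaps. We then treat the two signs of $\beta$ separately.

\subsection{Main results}

Let $Y$ be the $n\times N$ matrix of samples. For $\beta>0$ we consider the more general model
\[
Y=\sqrt{\beta/n}\,XV^\top+(\text{i.i.d.\ }\cN(0,1)\text{ noise}),
\]
where $V\in\R^N$ has i.i.d.\ entries from a law $\nu$ with mean $0$, variance $1$ and finite fourth moment. The Wishart model is the case $\nu=\cN(0,1)$. For $-1<\beta<0$ we consider the Wishart model, with $x$ replaced by $0$ on the rare event $1+\beta|x|^2\le0$. Define
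\[
\Phi(q)=\begin{cases}\psi_\nu(\beta q)&\beta>0,\\ \frac12(\beta q-\log(1+\beta q))&\beta<0,\end{cases}
\qquad \psi_\pi^*(q)=\sup_{r\ge0}\Big\{\frac{rq}2-\psi_\pi(r)\Big\}.
\]
The two expressions for $\Phi$ agree when $\nu$ is Gaussian.

\begin{theorem}\label{thm:wishart}
Let $\beta>-1$, $\beta\ne0$, and
\[
\gamma_c=\sup_{0<q\le1}\frac{\Phi(q)}{\psi_\pi^*(q)}.
\]
If $\gamma<\gamma_c$ then $P\perp Q$, and if $\gamma>\gamma_c$ then $P\contig Q$. If $\gamma>\gamma_c$ and $\beta>0$, then $P$ and $Q$ are mutually contiguous and \eqref{eq:clt} holds with $\sigma^2=-\frac12\log(1-\beta^2/\gamma)$.
\end{theorem}

By Lemma~\ref{lem:psi}, $\beta^2\le\gamma_c<\infty$. The spectral threshold is $\gamma=\beta^2$. In the Wishart model, PCA is therefore optimal exactly when
\[
\int_0^q\frac{t\,dt}{2(1+\beta t)}\le\psi_\pi^*(q)\quad\text{for all }q\in(0,1].
\]
The left side decreases in $\beta$, so each prior has at most one transition between sub-optimality and optimality. For the Rademacher prior this characterizes the transition at negative $\beta$ that \citet{PWBM16} placed between $\gamma=1/3$ and $\gamma=0.698$.

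For both signs we will use the limit
\begin{equation}\label{eq:f}
\frac1nD(P\|Q)\to f(\beta,\gamma)=\sup_{0\le q\le1}\Big\{\frac{\Phi(q)}\gamma-\psi^*_\pi(q)\Big\},
\end{equation}
which vanishes exactly when $\gamma\ge\gamma_c$. So the last part of the theorem covers the interior of the region $f=0$. This is the conjecture of \citet{EJ}.

\subsection{Adding samples}

\begin{lemma}\label{lem:samples}
Given $x$, let $y_1,y_2,\dots$ be i.i.d.\ with mean $0$ and covariance $I+\beta xx^\top$, where $\beta$ has a nonzero limit. Let $D_k$ be the divergence of $(y_1,\dots,y_k)$ from standard Gaussian samples. Suppose $D_{N'}=o(n)$ for some $N'\ge(1+\eta)N$, with $\eta>0$ fixed. Then $\ip x{x'}\to0$ in probability, where $x'$ is a posterior sample given $y_1,\dots,y_N$.
\end{lemma}
\begin{proof}
The increment $D_{k+1}-D_k$ is the mean divergence of the law of $y_{k+1}$ given $y_1,\dots,y_k$. It is nondecreasing in $k$, by convexity and exchangeability. Hence $D_{N+1}-D_N=o(1)$. Let $\Sigma=\E[xx^\top|y_1,\dots,y_N]$ have eigenvalues $t_j$. The entropy bound gives $\E\sum_j(\beta t_j-\log(1+\beta t_j))\to0$. So $\|\Sigma\|_F^2\to0$ in probability, and this is the conditional mean of $\ip x{x'}^2$.
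\end{proof}

\subsection{Positive spikes}

For $\beta>0$, \eqref{eq:f} is the replica-symmetric formula of \citet{Miolane}, applied to $Y^\top$; it requires only finite variances. The model is pairwise, with zero signal between two rows or two columns. So Proposition~\ref{prop:pairwise}(a) gives $P\perp Q$ when $\gamma<\gamma_c$.

Let $\gamma>\gamma_c$, and write $S=\ip X{X'}$ and $\tilde S=\ip V{V'}$. Since $f$ vanishes for slightly smaller $\gamma$, Lemma~\ref{lem:samples} gives $S/n\to0$ for a posterior sample. Adding $\eta n$ rows at the same entry size replaces $(\beta,\gamma)$ by $(1+\eta)(\beta,\gamma)$. Lemma~\ref{lem:psi} implies $\psi_\nu((1+\eta)r)\le(1+C\eta)\psi_\nu(r)$ for $r\le\beta$ and $\eta\le1$, so $f$ still vanishes when $\eta$ is small. Lemma~\ref{lem:samples} applied to $Y^\top$ now gives $\tilde S/N\to0$.

Let $\Omega$ be the event that $|S|\le\delta n$, $|\tilde S|\le\delta N$, and both pairs satisfy the fourth moment condition $\mathcal T$. We have
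\[
K=e^{\beta S\tilde S/n}\le\exp\Big(\frac{\beta\sqrt{N/n}}2\Big(\frac{S^2}n+\frac{\tilde S^2}N\Big)\Big).
\]
Since $\beta^2<\gamma$, Lemma~\ref{lem:local}(a) bounds $K\one_\Omega$ in $L^{1+\eps}$. Hence $\E[K\one_\Omega]\to\E e^{\beta ZZ'/\sqrt\gamma}=e^{\sigma^2}$, where $Z'$ is an independent copy of $Z$. So Lemma~\ref{lem:posterior} applies.

Finally, use Lemma~\ref{lem:cycles} given $(X,V)$, with $A_e=Y_e$, $B_e=(Y_e^2-1)/\sqrt2$ and $\kappa=\sqrt\beta$. Here $v_2=1/\gamma$, $\E_P[C_2|X,V]\to\beta/(\sqrt2\gamma)$, and $v_{2k}=\gamma^{-k}/2k$ for $k\ge2$. This gives $\tau^2=\sum_{k\le m}(\beta^2/\gamma)^k/2k$, which tends to $\sigma^2$. Lemma~\ref{lem:match} finishes the proof.

\subsection{Negative spikes}

Choose $\eps_n\to0$ so that $\mathcal B=\{||x|^2-1|\le\eps_n\}$ has probability $1-o(1)$. We condition the prior on $\mathcal B$, which changes $P$ by $o(1)$, and prove \eqref{eq:f} for the conditioned model.

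\emph{Stability and concentration.} Write $Y=(I+\beta xx^\top)^{1/2}\mathbf Z$, where $\mathbf Z$ has i.i.d.\ standard normal entries. Its operator norm satisfies $\E\|\mathbf Z\|^2=O(n)$. For a candidate spike $u$,
\[
\log\Lambda_u(Y)=\frac{\beta|Y^\top u|^2}{2(1+\beta|u|^2)}-\frac N2\log(1+\beta|u|^2).
\]
On a ball of radius slightly more than $1$, this is $C(n+\|\mathbf Z\|^2)$-Lipschitz in $(u,x)$. Its gradient in $\mathbf Z$ has norm at most $C\|\mathbf Z\|$. In particular, moving every spike by $o(1)$ changes $D(P\|Q)$ by $o(n)$.

The Gaussian Poincar\'e inequality gives $\Var(\log\Lambda\,|\,x)=O(n)$. The function $\E[\log\Lambda\,|\,x]$ is $Cn$-Lipschitz and symmetric in the coordinates of $x$. The empirical law of $X$ converges to $\pi$ in the quadratic Wasserstein distance, so two independent spikes are within $o(1)$ of each other after sorting. Therefore $\log\Lambda=D(P\|Q)+o(n)$ in probability under $P$.

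\emph{The free energy.} We obtain the model from a classification problem by rejection sampling. Let $y_1,\dots,y_M$ be standard Gaussian vectors with $M/n\to\alpha$. Give them independent binary labels $l_j$ with success probabilities $\varrho(\ip{y_j}x)$, where $\varrho$ is continuous. Theorem~1 of \citet{GLM} states that, for an i.i.d.\ prior of unit variance and finite third moment,
\begin{equation}\label{eq:glm}
-\frac1nH(l\,|\,y)\to\sup_{0\le q\le1}\big\{-\psi_\pi^*(q)-\alpha\,\E h(\varrho_q(Z))\big\}.
\end{equation}
Here $H$ is conditional entropy, $h$ is binary entropy, and $\varrho_q(z)=\E\varrho(\sqrt q\,z+\sqrt{1-q}\,Z')$.

Let $g_q$ be the density of $\cN(0,1+\beta q)$ relative to $\cN(0,1)$. Since $\beta<0$, these functions are uniformly bounded. For small $\eps$ take $\varrho=\eps g_1$ and $M=\lfloor N/\eps\rfloor$. Then $\varrho_q=\eps g_q$ and, uniformly in $q$,
\[
h(\eps)-\E h(\eps g_q(Z))=\eps\,\E[g_q\log g_q]+O(\eps^2)=\eps\Phi(q)+O(\eps^2).
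\]
Let $D^{\rm lab}$ be the divergence of $(y,l)$ from Gaussian vectors with independent Bernoulli$(\eps)$ labels. It equals $-H(l|y)+M(h(\eps)+o(1))$. So \eqref{eq:glm} gives $\lim D^{\rm lab}/n=f(\beta,\gamma)+O(\eps)$.

Given $x$, a label equals $1$ with probability $\eps c_x$, where $c_x=(1+\beta-\beta|x|^2)^{-1/2}$. Call such a vector \emph{accepted}. It has law $\cN(0,I+\beta\tilde x\tilde x^\top)$ with $\tilde x=c_xx$, whose divergence from $\cN(0,I)$ is at most $C|x|^2$. Let $T$ be the number of accepted vectors; then $T/N\to1$ in probability. By convexity, removing a vector lowers a divergence by at most the mean of its divergence given $x$. We pass from $D^{\rm lab}$ to $D(P\|Q)$ in five steps.
\begin{enumerate}
\item Condition on the labels. Their own divergence is $o(n)$, because $c_x\to1$. The remaining divergence depends on the labels only through $T$.
\item Remove the rejected vectors. Given $x$, each has density $1+O(\eps)$ relative to $\cN(0,I)$, and so divergence $O(\eps^2)$. The total change is $O(\eps n)$.
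\item Use $N$ accepted vectors in place of $T$. The change is at most $C\,\E[|T-N||x|^2]=o(n)$.
\item Drop the conditioning on $T$, and condition on $\mathcal B$. The change is at most $\log(M+1)+\log2+CN\,\E[1+|x|^2;\mathcal B^c]=o(n)$.
\item Replace $\tilde x$ by $x$. On $\mathcal B$ they differ by $o(1)$, so the change is $o(n)$.
\end{enumerate}
Letting $n\to\infty$ and then $\eps\to0$ proves \eqref{eq:f}.

\emph{Conclusion.} If $\gamma<\gamma_c$, then $\log\Lambda\to\infty$ in probability under $P$, so $P\perp Q$. If $\gamma>\gamma_c$, Lemma~\ref{lem:samples} gives $S/n\to0$ for a posterior sample. A Gaussian integral, computed in \citet{PWBM16}, gives $K=(1-\beta^2S^2/n^2)^{-N/2}$ when $|\beta S|<n$. Fix $\omega\in(\beta^2/\gamma,1)$. For small $\delta$ and large $n$, we have $K\le e^{\omega S^2/2n}$ whenever $|S|\le\delta n$. Lemmas~\ref{lem:local}(a) and~\ref{lem:posterior} give $P\contig Q$. This proves Theorem~\ref{thm:wishart}.

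\section{Synchronization over compact groups}\label{sec:synch}

We state a general formula for the threshold and its values in the main examples. The formula is proved here, and the examples are worked out in Appendix~\ref{app:pca}.

\subsection{Main results}

Let $G$ be a compact group, and let $\Psi$ be a finite list of \emph{frequencies}. These are nontrivial irreducible unitary representations, no two isomorphic or conjugate. Each $\rho\in\Psi$ has dimension $d_\rho$ over $\R$, $\mathbb C$ or $\mathbb H$ according to its type, and we set $\beta_\rho=1$, $2$ or $4$ respectively. Put $z_\rho(g)=\sqrt{\beta_\rho d_\rho}\,\rho(g)$, viewed as a real vector.

In the \emph{Gaussian model} we observe $\lambda_\rho z_\rho(g_ug_v^{-1})/\sqrt n$ plus standard Gaussian noise, for all $u<v$ and $\rho\in\Psi$, where $\lambda_\rho>0$. This is the model of \citet{PWBM16} after rescaling. We omit its diagonal blocks, which are independent of the rest and have bounded signal-to-noise ratio. In the \emph{truth-or-Haar model}, $G$ has finite order $L$. The observation $Y_{uv}$ equals $g_ug_v^{-1}$ with probability $\lambda/\sqrt n$, and is uniform otherwise. The spectral threshold is $\lambda=1$.

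Let $\phi_\rho$ be $\rho$ viewed as a real orthogonal representation of dimension $\beta_\rho d_\rho$. A \emph{kernel} is a function $k=\sum_\rho k_\rho$ on $G$, where $k_\rho(g)=\tr(R_\rho\phi_\rho(g))$ and $R_\rho$ is a positive semidefinite matrix in the span of $\phi_\rho(G)$. For uniform $g$ and standard Gaussian matrices $Z_\rho$, define
\[
\psi(k)=D\big((\phi_\rho(g)R_\rho^{1/2}+Z_\rho)_\rho\,\big\|\,(Z_\rho)_\rho\big).
\]
The signals at $g$ and $g'$ have inner product $k(g^{-1}g')$, so this depends only on $k$. Norms of kernels are taken in $L^2(G)$ with normalized Haar measure.

\begin{theorem}\label{thm:synch}
In the Gaussian model let
\[
\Gamma=\sup_{k\ne0}\frac{4\psi(k)}{\sum_\rho\lambda_\rho^{-2}\|k_\rho\|^2}.
\]
If $\Gamma>1$ then $P\perp Q$, and if $\Gamma<1$ then $P\contig Q$. In particular, when all $\lambda_\rho$ equal $\lambda$, the threshold is $\lambda_c(G,\Psi)=\inf_{k\ne0}\|k\|/(2\sqrt{\psi(k)})$. The truth-or-Haar model has threshold $\lambda_c(G,\Psi_{\rm all})$, where $\Psi_{\rm all}$ lists all frequencies.
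\end{theorem}

\begin{theorem}\label{thm:pca}
\begin{enumerate}
\item[(a)] For $|G|=L\ge2$, we have $\lambda_c(G,\Psi_{\rm all})=1$ if and only if $L\le4$. As $L\to\infty$, uniformly over groups, $\lambda_c(G,\Psi_{\rm all})=(2+o(1))\sqrt{(\log L)/L}$.
\item[(b)] For $\Z/L$ with the single frequency $e^{2\pi ij/L}$, we have $\lambda_c=1$ for every $L\ge2$.
\item[(c)] For $U(1)$ with frequencies $e^{i\theta},\dots,e^{im\theta}$, we have $\lambda_c=1$ if and only if $m\le2$.
\end{enumerate}
\end{theorem}
In the truth-or-Haar model, \citet{PWBM16} proved optimality of the spectral threshold for $L=2$ and sub-optimality for $L\ge11$. They conjectured the asymptotics in (a), statement (b), and the case $m=2$ of (c).

\subsection{Weak signals}

\begin{lemma}\label{lem:cubic}
As $t\to0$,
\[
\psi(tk)=\frac{t^2}4\|k\|^2+t^3\Big(\frac1{12}\int k^3-\frac16(k*k*k)(1)\Big)+O(t^4).
\]
In particular, $\Gamma\ge\max_\rho\lambda_\rho^2$.
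\end{lemma}
\begin{proof}
Let $1+h$ be the likelihood ratio. Then $\psi(tk)=\E h^2/2-\E h^3/6+O(\E h^4)$, and $\E(1+h)^j=\E\exp\big(t\sum_{a<b\le j}k(g_a^{-1}g_b)\big)$. Expand the exponential as a sum over multigraphs on $j$ vertices. In $\E h^j$, graphs with an isolated vertex cancel. Graphs with a vertex of degree one vanish, because $\int k=0$. Up to $O(t^4)$, this leaves $\E h^2=t^2\|k\|^2/2+t^3\int k^3/6$, $\E h^3=t^3(k*k*k)(1)$ and $\E h^4=0$.
\end{proof}

\subsection{Second moment computation}

\begin{proof}[Proof of Theorem~\ref{thm:synch}]
Both models are pairwise. The truth-or-Haar model has a bounded channel, with density $1+s_{uv}(y)$ for $s_{uv}=\lambda(L\one_{\{g_ug_v^{-1}\}}-1)/\sqrt n\in L^2(G)$. By the character formula $L\one_{\{1\}}-1=\sum_{\Psi_{\rm all}}\beta_\rho d_\rho\re\tr\rho$, its signals have the same inner products as those of the Gaussian model with all frequencies. So the two have the same $D_n(t)$.

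Suppose one observes $\sqrt{c_\rho/n}\,\phi_\rho(g_ug_v^{-1})$ in standard Gaussian noise. \citet[Theorem 2.2 and Section 3.1]{YWF} prove that the divergence, divided by $n$, converges to
\[
\sup_{R_\rho\succeq0}\Big\{\psi(k)-\sum_\rho\frac{\|R_\rho\|_F^2}{4c_\rho}\Big\},
\]
where the $R_\rho$ range over all positive semidefinite matrices. Comparing inner products shows that $D_n(t)$ corresponds to $c_\rho=t\lambda_\rho^2d_\rho$. The span of $\phi_\rho(G)$ is a $*$-algebra. Orthogonal projection onto it preserves positivity, preserves $k$, and does not increase $\|R_\rho\|_F$. For $R_\rho$ in the span, Schur orthogonality gives $\|R_\rho\|_F^2=d_\rho\|k_\rho\|^2$. So $\lim D_n(t)/n$ is positive if $t\Gamma>1$ and zero otherwise. Proposition~\ref{prop:pairwise}(a) settles the case $\Gamma>1$.

Let $\Gamma<1$, and put $S_\rho=\sum_uz_\rho(g_u^{-1}g'_u)$ and $S=(S_\rho)_\rho$. In both models,
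\[
\log K\le\sum_{u<v}\ip{s_{uv}}{s'_{uv}}=\frac1{2n}\sum_\rho\lambda_\rho^2\big(|S_\rho|^2-n\beta_\rho d_\rho^2\big).
\]
By Proposition~\ref{prop:pairwise}(b), $|S|/n\to0$ for a posterior sample.

For independent draws from the prior, $S$ is a sum of $n$ bounded i.i.d.\ vectors. These have mean zero and identity covariance, again by Schur orthogonality. So $\E e^{\ip tS}\le e^{(1+\eps)n|t|^2/2}$ for small $|t|$. A union bound over a net of directions gives, for each $\eps>0$, some $\delta>0$ with $\Pr[|S|\ge s]\le C_\eps e^{-(1-\eps)s^2/2n}$ for $s\le\delta n$. Lemma~\ref{lem:cubic} gives $\max\lambda_\rho<1$. Hence $\E[K;|S|\le\delta n]=O(1)$, and Lemma~\ref{lem:posterior} applies.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:cycles}}\label{app:cycles}

Let $M$ be the matrix with entries $|\E A_e|/\sqrt n$, so that $\|M\|_F=O(1)$. For $k\ge3$, expand $C_k$ in the orthogonal monomials $\prod_{e\in E}(A_e-\E A_e)$. A nonempty proper subset $E$ of a cycle consists of $j\ge1$ disjoint paths. Its coefficient is at most $n^{-|E|/2}$ times a bounded sum of products of $j$ entries of powers of $M$, indexed by the $2j$ endpoints. In the sum of squared coefficients, the endpoints contribute $O(1)$ and the interior vertices contribute $O(n^{|E|-j})$. So these terms have total variance $O(1/n)$, and we may assume that all variables are centered.

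In a mixed moment of the $C_k$, a tuple of cycles contributes only if each of its edges is used at least twice. Then each of its vertices lies on at least two of the cycles. With our normalization, only tuples in which each vertex lies on exactly two cycles survive in the limit. By connectedness, such a tuple consists of disjoint pairs of identical cycles. This is Wick's formula for independent Gaussians with variances $v_k$.

For the mean, replace $\E A_e$ by $\kappa u_iu_j/\sqrt n$ at one position of the cycle at a time. Each change is bounded by a product of Frobenius norms, one of which is $o(1)$. What remains is $\kappa^kn^{-k}\sum_c\prod_{i\in c}u_i^2$, which tends to $\kappa^kv_k$. \qed

\section{Proof of Theorem~\ref{thm:pca}}\label{app:pca}

By Lemma~\ref{lem:cubic}, $\lambda_c\le1$, with equality exactly when $\psi(k)\le\|k\|^2/4$ for all kernels $k$. For $k=L\one_{\{1\}}-1$, the cubic coefficient in that lemma is $(L-1)(L-4)/12$. For $k=\sum_{0<|j|\le m}e^{ij\theta}$ it is $m(3m-7)/12$. Hence $\lambda_c<1$ when $L\ge5$ in (a), and when $m\ge3$ in (c).

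For the other direction we use the filtering equation. In a Gaussian channel with signal-to-noise ratio $r$, the posterior mean satisfies $dM=\Sigma\,dB_r$, where $\Sigma$ is the posterior covariance and $B$ is a Brownian motion.

\subsection{Groups of order two and four}

Let $\psi_2$ be $\psi_\pi$ for the Rademacher prior. Let $t$ be the posterior mean, and put $q(r)=\E t^2$ and $p(r)=\E t^4$. Since $dt=(1-t^2)dB$,
\[
\psi_2'=q/2,\qquad q'=\E(1-t^2)^2=1-2q+p,\qquad p'=6\E[t^2(1-t^2)^2].
\]
Chebyshev's association inequality, with weight $1-t^2$, gives $dp/dq\le6(q-p)/(1-q)$. The function $4q^2/(1+2q)$ satisfies the reverse inequality, since $8(1-q^2)\ge6(1-4q^2)$. So $p\le4q^2/(1+2q)$, and therefore $q'\le1/(1+2q)$. It follows that
\begin{equation}\label{eq:binary}
r\ge q+q^2,\qquad \frac{r^2}4-\psi_2(r)\ge\frac12\int_0^qy^2(1+2y)\,dy=\frac{q^3}6+\frac{q^4}4.
\end{equation}
Also $p^3\le qp^2\le2q^4$, because $(1+2q)^2\ge8q$. The case $L=2$ follows from \eqref{eq:binary}.

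For $L=4$ the signal is, up to isometry, $(\sqrt{r_i}\,\sigma_i)_{i\le3}$, where $\sigma$ is uniform on the sign vectors with product $1$. The $r_i$ are arbitrary for $(\Z/2)^2$, and $r_1=r_2$ for $\Z/4$. In both cases $\|k\|^2=\sum r_i^2$. The law of $(Y_1,Y_2,Y_3)$ has density $1+t_1t_2t_3$ relative to the product of its marginals, where the $t_i=\tanh(\sqrt{r_i}Y_i)$ are symmetric. Hence
\[
\psi(k)=\sum_i\psi_2(r_i)+\sum_{j\ge1}\frac{\prod_i\E t_i^{2j}}{2j(2j-1)}\le\sum_i\Big(\psi_2(r_i)+\frac{q(r_i)^3}6+\frac{p(r_i)^3}{15}\Big).
\]
Here we used the AM--GM inequality and $\sum_{j\ge2}1/(2j(2j-1))=\log2-\frac12<\frac15$. By \eqref{eq:binary} and $p^3\le2q^4$, the right side is at most $\sum r_i^2/4$.

\subsection{The group of order three}

The signal is $\sqrt{2r}\,\zeta$, where $\zeta$ is a uniform cube root of unity, and $\|k\|^2=2r^2$. Let $m=\E[\zeta|Y]$, $q=\E|m|^2$ and $c=\E\re m^3$. Then $d\psi/dr=q$, so it suffices to show $q'\le1$. It\^o's formula gives
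\[
q'=\E\big[(1-|m|^2)^2+|\bar m-m^2|^2\big]=1-q+2\E|m|^4-2c,\qquad c'=6\E\big[(1-|m|^2)(|m|^2-\re m^3)\big].
\]
Thus $c\ge0$. We claim that $2|m|^4\le|m|^2+\re m^3$. For $|m|\le1/2$ this follows from $\re m^3\ge-|m|^3$. For $|m|\ge1/2$ it follows from $1-3|m|^2+2\re m^3\ge0$, which holds because the left side is $27$ times the product of the three posterior probabilities. Hence $q'\le1-c\le1$.

\subsection{Cyclic groups with one frequency}

The cases $L=2,3$ were just proved. For $L\ge4$, every unit projection $\zeta$ of $\sqrt2e^{2\pi ij/L}$ lies in $[-\sqrt2,\sqrt2]$ and has first three moments $0,1,0$. On this interval, $e^{wx}$ lies below its cubic Hermite interpolant at the nodes $-\sqrt2,0,0,\sqrt2$. The law with masses $\frac14,\frac12,\frac14$ at these points has the same three moments. So
\[
\E e^{w\zeta}\le\tfrac12(1+\cosh\sqrt2w)=\cosh^2(w/\sqrt2)\le e^{w^2/2}.
\]
Thus $\E e^{\ip tS}\le e^{n|t|^2/2}$ for all $t$. The tail bound in the proof of Theorem~\ref{thm:synch} then holds for all $s$, giving $\E K=O(1)$ whenever $\lambda<1$. Hence $\lambda_c=1$.

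\subsection{$U(1)$ with two frequencies}

We observe $Y_1=\sqrt{2x}\,e^{i\theta}+Z_1$ and $Y_2=\sqrt{2y}\,e^{2i\theta}+Z_2$ in $\R^2$. We must show $\psi(k)\le(x^2+y^2)/2$; the case $m=1$ is $y=0$. Let $\psi_\circ(x)$ be the divergence of $Y_1$, and put $\Delta(x)=x^2/2-\psi_\circ(x)$. Since $\psi(k)=\psi_\circ(x)+\psi_\circ(y)+I(Y_1;Y_2)$, our goal is
\[
I(Y_1;Y_2)\le\Delta(x)+\Delta(y).
\]

\emph{One frequency.} The posterior given $Y_1$ is a von Mises law with parameter $\kappa=\sqrt{2x}\,|Y_1|$. Its mean has modulus $a=I_1(\kappa)/I_0(\kappa)$; put $w=a^2$. The bounds $\kappa/(1+\sqrt{1+\kappa^2})\le a\le\kappa/\sqrt{4+\kappa^2}$ of \citet{Amos} are equivalent to
\[
1-w\le2a/\kappa\le\sqrt{1-w}.
\]
The posterior covariance of $\sqrt2e^{i\theta}$ has trace $2(1-w)$ and one eigenvalue $2a/\kappa$. So its eigenvalues are $1-w\pm e$ with $0\le e\le w/2$, and both are at most $1$. With $A=\E w=\psi_\circ'$, we get $A'\le1-2A+\frac54\E w^2$.

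By the tower property, $2x=\sqrt{2x}\,\E\ip{Y_1}{e^{i\theta}}=\E[\kappa a]$. Since $\kappa a/2\ge w/\sqrt{1-w}\ge w+w^2/2$, we get $\E w^2\le2(x-A)=2\Delta'$. Hence $\Delta'\ge0$ and $\Delta''\ge2x-\frac92\Delta'$. On $[0,1]$ the function $x^2/(1+2x)$ satisfies the reverse inequality, so
\begin{equation}\label{eq:Delta}
\Delta'(x)\ge\frac{x^2}{1+2x}\qquad(0\le x\le1).
\end{equation}

\emph{The mutual information.} We use an entropic stability argument in the style of \citet{CE}. Let $V=\sqrt2e^{2i\theta}$. All exponential tilts of the law of $V$ given $Y_2$ are von Mises, and so have covariance at most the identity. This law is therefore $1$-sub-Gaussian. The Donsker--Varadhan inequality gives
\[
\frac d{dy}I(Y_1;Y_2)=\frac12\E\big|\E[V|Y_1,Y_2]-\E[V|Y_2]\big|^2\le I(V;Y_1|Y_2)=I(V;Y_1)-I(Y_1;Y_2).
\]
So $I(Y_1;Y_2)\le\eta\,I(V;Y_1)$, where $\eta=1-e^{-y}$. Given $V$, only the sign of $e^{i\theta}$ is unknown. Hence $I(V;Y_1)=\psi_2(2x)-\psi_\circ(x)=E(x)+\Delta(x)$, where $E(x)=\psi_2(2x)-x^2/2$.

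The number $u=x(2+x)/(1+2x)$ satisfies $u+u^2-2x=x^2(1-x)^2/(1+2x)^2\ge0$. So \eqref{eq:binary} gives $q(2x)\le u$, that is, $E'(x)\le x(1-x)/(1+2x)$. By \eqref{eq:Delta}, $\eta E'-(1-\eta)\Delta'$ is at most $x(\eta-x)/(1+2x)$ on $[0,1]$, and it is nonpositive beyond. Therefore
\[
I(Y_1;Y_2)-\Delta(x)\le\int_0^\eta\frac{s(\eta-s)}{1+2s}\,ds\le\int_0^\eta\frac{s^2}{1+2s}\,ds\le\Delta(\eta)\le\Delta(y).
\]
The second inequality holds because $s/(1+2s)$ is increasing.

\subsection{Large groups}

Write $\ell=\log L$, $R=k(1)=\max|k|$ and $\Sigma=\sum_gk(g)^2=L\|k\|^2$. We have $R/2-\ell\le\psi(k)\le R/2$. Taking $k$ proportional to $L\one_{\{1\}}-1$, with $R=4\ell$, gives $\lambda_c^2\le4\ell/(L-1)$.

For the converse we show that $\psi(k)\le(1+o(1))\Sigma/16\ell$ for all $k$. This is clear if $\Sigma\ge8R\ell$. Otherwise $R^2\le\Sigma<8R\ell$, so $R<8\ell$ and $\Sigma<64\ell^2$. There are jointly Gaussian $Z_g\sim\cN(0,R)$ such that
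\[
\psi(k)=\E\log\frac1L\sum_ge^{k(g)-R/2+Z_g}.
\]
Split this average as $A+B$, where $B$ collects the terms in $H=\{g:k(g)>1\}$. Since $e^z\le1+z+z^2$ for $z\le1$ and $\sum_gk(g)=0$, we have $\E A\le1+\Sigma/L$. By Jensen's inequality,
\[
\psi(k)\le\Sigma/L+\E\min(B,1)+\E\log_+B.
\]
If $H$ is empty we are done. Otherwise $1\le|H|\le\Sigma<64\ell^2$, and $\log B\le R/2-\ell+\log|H|+\max_HZ_g$.

If $R\le\ell$, Gaussian tail bounds make the last two terms $O(L^{-c})=o(\Sigma/\ell)$ for an absolute $c>0$. If $R>\ell$, they sum to at most
\[
(R/2-\ell)_++o(\ell)\le R^2/16\ell+o(\ell)\le(1+o(1))\Sigma/16\ell.\qquad\qed
\]

\end{document}
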